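\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\add}{{\rm add}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\soc}{{\rm soc}}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\dcpx}[1]{#1^{\bullet *}}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
\newcommand{\stmod}[1]{#1\mbox{{\rm -\underline{mod}}}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Lifting stable equivalences of Morita type\\ between Frobenius-finite algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Xi proved that, over an algebraically closed field, stable equivalences of Morita type between Frobenius-finite algebras without semisimple direct summands come from iterated almost $\nu$-stable derived equivalences. We give a short proof, which shows moreover that no iteration is needed. The classification of configurations on Dynkin translation quivers is replaced by a count of socle lengths in almost split sequences. The extension of tilting complexes through auxiliary algebras is replaced by one explicit complex of bimodules.
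\end{abstract}

\section{Introduction}

By a theorem of Rickard \cite{Rick}, derived equivalent self-injective algebras are stably equivalent of Morita type. Hu and Xi \cite{HX1} extended this to arbitrary finite-dimensional algebras for the derived equivalences that they called almost $\nu$-stable. In \cite{HX2} they turned to the opposite direction.

\medskip
{\bf Question.} {\it Which stable equivalences of Morita type are induced by derived equivalences?}

\medskip
Their main answer concerns the Frobenius-finite algebras, a class containing all representation-finite algebras, Auslander algebras and cluster-tilted algebras. The aim of this note is to prove it by simpler means, in the following form.

\begin{Theo}\label{main}
Let $A$ and $B$ be finite-dimensional algebras over an algebraically closed field, neither of which has a semisimple direct summand. Assume that $A$ or $B$ is Frobenius-finite. Then every stable equivalence $\Phi:\stmod{A}\ra\stmod{B}$ of Morita type lifts to a standard, almost $\nu$-stable derived equivalence.
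\end{Theo}

This contains \cite[Theorem 1.1]{HX2}, where the lift is an \emph{iterated} almost $\nu$-stable derived equivalence, that is, a composite of almost $\nu$-stable derived equivalences and their inverses. (Statement numbers for \cite{HX2} refer to the arXiv version.)

We keep the strategy of Hu and Xi: pass to a self-injective algebra $eAe$, shift the stable equivalence until it sends some simple module to a simple module, remove that module, and use induction. This strategy needs two substantial ingredients, and we obtain both differently.

The first is the existence of a suitable shift \cite[Lemma 5.6]{HX2}. It is proved there from Riedtmann's descriptions of the configurations of types $A_n$ and $D_n$, and by inspecting the lists of configurations of types $E_6$, $E_7$ and $E_8$ in \cite{BLR}. Hu and Xi ask for a homological proof. We deduce the lemma from the additivity of the socle length on almost split sequences away from the simple modules and their syzygies. Configurations play no role. The use of additive functions on stable translation quivers is classical; see \cite{HPR}.

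The second is the passage from a lift over $eAe$ to a lift over $A$ \cite[Theorem 1.3]{HX2}. There, a one-sided tilting complex is extended by successive approximations, two auxiliary algebras are introduced, and the remaining stable equivalence is shown to be a Morita equivalence. We bypass this criterion. We attach projective bimodules to the bimodule defining the stable equivalence, and check directly that the resulting complex is invertible. Complexes of this shape go back to Rouquier's work on blocks with cyclic defect groups \cite{Rou}.

For self-injective algebras there is another route, due to Asashiba \cite{Asa} and completed by Dugas \cite{Dug} and by Li and Liu \cite{LL}; see also \cite{CKL}. It also treats stable equivalences not assumed to be of Morita type, which we do not consider, but it depends on the derived equivalence classification of representation-finite self-injective algebras. Beyond textbook material, the only result used below without proof is Riedtmann's theorem that the stable Auslander--Reiten quivers of these algebras have Dynkin tree class. Both earlier routes use this theorem as well.

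The note is organized as follows. Section \ref{pre} fixes the terminology. In Section \ref{stm} we give short proofs of the known properties of stable equivalences of Morita type that we need. Section \ref{ext} contains the extension of two-sided tilting complexes. In Section \ref{ff} we locate simple modules in the stable Auslander--Reiten quiver and prove Theorem \ref{main}.

\section{Preliminaries}\label{pre}

Throughout, $k$ is an algebraically closed field, and algebras and modules are finite-dimensional over $k$. The zero algebra is allowed. Modules are left modules unless stated otherwise. We write $D=\Hom_k(-,k)$ and $(-)^*=\Hom_A(-,A)$, so that $\nu=D(-)^*$ is the Nakayama functor. For a bimodule $L$, the dual $L^*$ is always taken with respect to the left action. For an $A$-module $U$ and a right $B$-module $V$, we have
\begin{equation}\label{dual}
(U\otimes_kV)^*\simeq D(V)\otimes_kU^* \quad\mbox{as $B$-$A$-bimodules.}
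\end{equation}

\subsection{Derived equivalences and their stable functors}

A bounded complex $\cpx{X}$ of $A$-$B$-bimodules is a \emph{two-sided tilting complex} if it is invertible for the derived tensor product. The derived equivalences given by such complexes are called \emph{standard}. All our complexes of bimodules have terms that are projective on each side, so tensor products need not be derived. The functor $\cpx{X}\otimes_B-$ then has the right adjoint $\dcpx{X}\otimes_A-$, and the counit is given by the evaluation map $\cpx{X}\otimes_B\dcpx{X}\ra A$.

A complex is \emph{radical} if its differentials are radical maps. Every bounded complex is the direct sum of a contractible complex and a radical complex, its \emph{radical part}. Let $F:\Db{A}\ra\Db{B}$ be a derived equivalence, and let $\cpx{T}\simeq F^{-1}(B)$ and $\cpx{\bar T}\simeq F(A)$ be bounded radical complexes of projective modules. Following \cite{HX1}, we call $F$ \emph{almost $\nu$-stable} if $T^i=0=\bar T^{-i}$ for $i>0$ and
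$$\add\Big(\bigoplus_{i<0}T^i\Big)=\add\Big(\bigoplus_{i<0}\nu T^i\Big),\qquad \add\Big(\bigoplus_{i>0}\bar T^i\Big)=\add\Big(\bigoplus_{i>0}\nu\bar T^i\Big).$$
In this case, for each $A$-module $U$, the object $F(U)$ is represented by a radical complex $0\ra C^0\ra C^1\ra\cdots$ with $C^i$ projective for $i>0$. The \emph{stable functor} $\bar F:\stmod{A}\ra\stmod{B}$ sends $U$ to $C^0$, and sends a morphism $g$ to the degree zero component of a chain map representing $F(g)$. A stable equivalence \emph{lifts to} $F$ if it is isomorphic to $\bar F$.

\subsection{Idempotent elements and Frobenius parts}

Let $e$ be an idempotent element of $A$. We use two elementary facts.

\smallskip
(I1) The functor $Ae\otimes_{eAe}-$ is fully faithful. It identifies the projective $eAe$-modules with $\add(Ae)$, with quasi-inverse $U\mapsto eU$.

(I2) If $V\in\add(eA)$, then the natural map $Ve\otimes_{eAe}eU\ra V\otimes_AU$ is bijective for all $A$-modules $U$.

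\smallskip
We call $e$ \emph{$\nu$-stable} if $\add(Ae)=\add(\nu Ae)$; note that $\nu Ae=D(eA)$. Choose $e_0$ so that $\add(Ae_0)$ consists of the modules $R$ for which $\nu^iR$ is projective for all $i\geq0$. Then $e_0Ae_0$ is the \emph{Frobenius part} of $A$, and $A$ is \emph{Frobenius-finite} if $e_0Ae_0$ is representation-finite. The next lemma is essentially \cite[Lemmas 2.3 and 2.4]{HX2}.

\begin{Lem}\label{corner}
Let $A$ be an algebra without semisimple direct summands, and let $e$ be $\nu$-stable. Then $eAe$ is self-injective and has no semisimple direct summands. If $A$ is Frobenius-finite, then $eAe$ is representation-finite.
\end{Lem}

\begin{proof}
The module $D(eAe)\simeq e(\nu Ae)$ is projective, so $eAe$ is self-injective. An indecomposable summand $R$ of $Ae$ is projective-injective, hence not simple, and $e$ annihilates neither its top nor its socle. So $eR$ is not simple, and $eAe$ has no simple projective module. The last claim follows from $Ae\in\add(Ae_0)$ and (I1).
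\end{proof}

\subsection{Self-injective algebras}

Let $A$ be self-injective without semisimple direct summands. We denote by $\Omega$ the syzygy functor and by $\tau$ the Auslander--Reiten translation. The first two facts below are standard; see \cite{ARS,SY}.

\smallskip
(S1) On $\stmod{A}$ we have $\tau\simeq\Omega^2\nu$, and $\nu$ commutes with $\Omega$ and permutes the simple modules. The only almost split sequences with a non-zero projective summand in the middle term are
$$0\lra\rad R\lra R\oplus(\rad R/\soc R)\lra R/\soc R\lra0,$$
with $R$ indecomposable projective.

(S2) The left and right socles of $A$ coincide. A module has no non-zero projective summand if and only if it is annihilated by $\soc A$.

\smallskip
\noindent Suppose in addition that $A$ is representation-finite.

\smallskip
(S3) At most three arrows start, and at most three arrows end, at each vertex of the quiver of $A$, since the separated quiver of $A/\rad^2A$ is a disjoint union of Dynkin quivers \cite[Theorem X.2.6]{ARS}. Thus $\tau S$ and $R/\soc R$ have socles of length at most $3$, for $S$ simple and $R$ indecomposable projective.

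(S4) (Riedtmann \cite{Rie}; see also \cite[Theorem IV.15.6]{SY}.) Each component of the stable Auslander--Reiten quiver of $A$ is isomorphic, as a translation quiver, to $\mathbb{Z}\Delta/G$. Here $\Delta$ is one of $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, and $G$ is an admissible group of automorphisms, so that $\mathbb{Z}\Delta\ra\mathbb{Z}\Delta/G$ is a covering.

\section{Stable equivalences of Morita type}\label{stm}

In this section and the next, $A$ and $B$ have no semisimple direct summands. A pair $({}_AM_B,{}_BN_A)$ of bimodules, projective on each side, \emph{defines a stable equivalence of Morita type} if
$$M\otimes_BN\simeq A\oplus P\quad\mbox{and}\quad N\otimes_AM\simeq B\oplus Q$$
for projective bimodules $P$ and $Q$. The stable equivalence in question is $N\otimes_A-:\stmod{A}\ra\stmod{B}$.

We call the pair \emph{reduced} if $M$ and $N$ have no non-zero projective bimodule summands. The bimodules $A$ and $B$ have no such summands, since a block that is projective as a bimodule is semisimple. By the Krull--Schmidt theorem, deleting the projective summands of $M$ and $N$ therefore gives a reduced pair defining the same stable equivalence.

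The next two lemmas are due in substance to Dugas and Mart\'inez-Villa \cite{DMV}; see also \cite{CPX} and \cite[Lemma 3.1]{HX2}.

\begin{Lem}\label{adj}
If $(M,N)$ is reduced, then $M^*\simeq N$ and $N^*\simeq M$, and the evaluation map $M\otimes_BM^*\ra A$ is a split epimorphism of bimodules.
\end{Lem}

\begin{proof}
Call a bimodule \emph{elementary} if it is a direct sum of bimodules $U\otimes_kV$, with $U$ a left module and $V$ a right module. If $U$ and $V$ are indecomposable, then $\End(U)\otimes_k\End(V)$ is local, so $U\otimes_kV$ is indecomposable. Hence summands of elementary bimodules are elementary. An elementary bimodule that is projective on each side is projective. Thus $A$, $M$ and $N$ have no non-zero elementary summands. Neither has $M^*$, by the right-hand version of (\ref{dual}) and $M\simeq\Hom_{A\opp}(M^*,A)$.

Tensoring with any bimodule preserves elementary bimodules. So the functors $M\otimes_B-$, $N\otimes_A-$ and $M^*\otimes_A-$ descend to the categories of $B$-$A$-bimodules and $A$-$A$-bimodules modulo the maps factoring through elementary bimodules. On these quotients, $M\otimes_B-$ has the quasi-inverse $N\otimes_A-$ and the right adjoint $M^*\otimes_A-$. Consequently, in the quotients, $M^*\simeq N$ and the counit $M\otimes_BM^*\ra A$ is invertible.

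If a bimodule $L$ has no non-zero elementary summand, then the endomorphisms of $L$ factoring through elementary bimodules lie in $\rad\,\End(L)$. Taking $L=M^*$ and $L=N$, we get $M^*\simeq N$ as bimodules. Taking $L=A$, we see that the evaluation map splits. By symmetry, $N^*\simeq M$.
\end{proof}

For a reduced pair, choose idempotent elements $e\in A$ and $f\in B$ with $\add(Ae)=\add({}_AP)$ and $\add(Bf)=\add({}_BQ)$. We say that $e$ and $f$ are \emph{associated} to the pair.

\begin{Lem}\label{res}
Let $e$ and $f$ be associated to a reduced pair $(M,N)$.

$(1)$ $\add(P_A)=\add(eA)$ and $\add(Q_B)=\add(fB)$, and $e$ and $f$ are $\nu$-stable.

$(2)$ $Mf\in\add(Ae)$, $eM\in\add(fB)$, $Ne\in\add(Bf)$ and $fN\in\add(eA)$.

$(3)$ The pair $(eMf,fNe)$ defines a stable equivalence of Morita type between $eAe$ and $fBf$.
\end{Lem}

\begin{proof}
(1) By Lemma \ref{adj}, $(M\otimes_BN)^*\simeq N^*\otimes_BM^*\simeq M\otimes_BN$. Cancelling $A$ gives $P^*\simeq P$. Write $P\simeq\bigoplus_rAe_r\otimes_ke'_rA$ with primitive idempotent elements $e_r$ and $e'_r$. By (\ref{dual}), we also have $P\simeq\bigoplus_rD(e'_rA)\otimes_ke_rA$. As an isomorphism of right modules, this gives $\add(P_A)=\add(eA)$. As an isomorphism of left modules, it then gives $\add(Ae)=\add(D(eA))$. The same argument applies to $Q$.

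(2) Computing $M\otimes_BN\otimes_AM$ in two ways gives $M\otimes_BQ\simeq P\otimes_AM$. Hence $Mf\in\add({}_AP\otimes_AM)\subseteq\add(Ae)$. The other three claims follow symmetrically, using (1).

(3) By (2) and (I1), both bimodules are projective on each side. By (I2),
$$eMf\otimes_{fBf}fNe\simeq eM\otimes_BNe\simeq eAe\oplus ePe,$$
and $ePe$ is a projective bimodule because $P\in\add(Ae\otimes_keA)$. The other product is treated in the same way.
\end{proof}

The last lemma of this section, with its proof by socles, is due to Linckelmann \cite{Lin}.

\begin{Lem}\label{lin}
Let $A$ and $B$ be self-injective, and let $(M,N)$ be reduced. If $T$ is a simple $B$-module, then $M\otimes_BT$ has no non-zero projective summand.
\end{Lem}

\begin{proof}
The algebra $A\otimes_kB\opp$ is self-injective with socle $\soc A\otimes_k\soc B$. So $(\soc A)M(\soc B)=0$ by (S2). Since $M_B$ is projective, $M\otimes_B\soc B\simeq M(\soc B)$. As $T$ is a summand of ${}_B\soc B$, the module $M\otimes_BT$ is annihilated by $\soc A$. Now apply (S2) again.
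\end{proof}

\section{Extending two-sided tilting complexes}\label{ext}

\begin{Def}
Let $M$ be an $A$-$B$-bimodule that is projective on each side. A {\bf lift} of $M$ is a two-sided tilting complex
$$0\lra X^{-n}\lra\cdots\lra X^{-1}\lra M\lra0,$$
with $M$ in degree zero and $X^i$ a projective bimodule for all $i<0$.
\end{Def}

\begin{Prop}\label{glue}
Let $e$ and $f$ be associated to a reduced pair $(M,N)$, and let $\cpx{Y}$ be a lift of the $eAe$-$fBf$-bimodule $eMf$. Then $M$ has a lift $\cpx{X}$ such that $e\cpx{X}f\simeq\cpx{Y}$, $f\dcpx{X}e\simeq\dcpx{Y}$, and
\begin{equation}\label{terms}
X^i\in\add(Ae\otimes_kfB),\qquad (X^i)^*\in\add(Bf\otimes_keA)\qquad\mbox{for all } i<0.
\end{equation}
\end{Prop}

\begin{proof}
Form the complex $Ae\otimes_{eAe}\cpx{Y}\otimes_{fBf}fB$. Replace its degree zero term by $M$, composing the last differential with the multiplication map $Ae\otimes_{eAe}eMf\otimes_{fBf}fB\ra M$. Let $\cpx{X}$ be the resulting complex. Clearly $e\cpx{X}f\simeq\cpx{Y}$, and (\ref{terms}) holds by (\ref{dual}) because $f$ is $\nu$-stable.

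By Lemma \ref{res}(2), we have $X^if\in\add(Ae)$ and $eX^i\in\add(fB)$ for all $i$, including $i=0$. So (I1) gives $f\dcpx{X}e\simeq\Hom_A(\cpx{X}f,Ae)\simeq\dcpx{Y}$. Put $\cpx{W}=\cpx{X}\otimes_B\dcpx{X}$, and let $\varepsilon:\cpx{W}\ra A$ be the evaluation map. By (I2), the restriction $e\cpx{W}e\ra eAe$ of $\varepsilon$ is identified with the evaluation map
$$\cpx{Y}\otimes_{fBf}\dcpx{Y}\lra eAe.$$
This is a quasi-isomorphism, being the counit of an equivalence.

By (\ref{terms}), Lemma \ref{adj} and Lemma \ref{res}(2), the bimodule $X^i\otimes_B(X^j)^*$ belongs to $\add(Ae\otimes_keA)$ for $(i,j)\neq(0,0)$. For $(i,j)=(0,0)$ it is isomorphic to $A\oplus P$, with $P\in\add(Ae\otimes_keA)$. By Lemma \ref{adj}, $\varepsilon$ is a split epimorphism in degree zero. The Krull--Schmidt theorem now shows that all terms of $\cpx{K}=\ker\varepsilon$ lie in $\add(Ae\otimes_keA)$.

Thus $e\cpx{K}e$ is a bounded acyclic complex of projective bimodules, and so is contractible. By (I1), applied to the element $e\otimes e$ of $A\otimes_kA\opp$, the complex $\cpx{K}$ is contractible too. Hence $\varepsilon$ is a quasi-isomorphism, and $\cpx{X}$ has a right inverse.

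By Lemma \ref{res}(1), the hypotheses and the construction are left-right symmetric. The same argument for $B\opp$ and $A\opp$ therefore gives a left inverse, namely $\Hom_{B\opp}(\cpx{X},B)$. So $\cpx{X}$ is a two-sided tilting complex.
\end{proof}

\section{Frobenius-finite algebras: Proof of Theorem \ref{main}}\label{ff}

\subsection{Simple modules in the stable Auslander--Reiten quiver}

Let $A$ be a non-zero representation-finite self-injective algebra without semisimple direct summands. Fix a covering $\pi$ from $\mathbb{Z}\Delta$ onto a component of its stable Auslander--Reiten quiver, as in (S4). We label the vertices of $\mathbb{Z}\Delta$ by pairs $(v,i)$, where $v\in\Delta$ and the integer $i$ has the parity of the distance from $v$ to a fixed vertex. The arrows are $(v,i)\ra(w,i+1)$ for neighbours $v\sim w$, and $\tau(v,i)=(v,i-2)$.

We call $v\in\Delta$ \emph{marked} if $\pi(v,i)\simeq\Omega^jS$ for some integers $i,j$ and some simple module $S$. In types $D$ and $E$, deleting the branch vertex $b$ leaves three \emph{arms}. Their lengths, that is, their numbers of vertices, are $1\leq q\leq p$ with $q\leq2$. The \emph{tip} of an arm is its vertex farthest from $b$.

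\begin{Lem}\label{marked}
$(1)$ In type $A$, the end vertices of $\Delta$ are marked.

$(2)$ In types $D$ and $E$ with $p\leq2$, at least two of the three tips are marked.

$(3)$ In types $D$ and $E$ with $p\geq3$, the tip of the longest arm is marked.
\end{Lem}

\begin{proof}
Let $s_v(i)\geq1$ be the length of the socle of $\pi(v,i)$. If $v$ is marked, then, by (S1), some $\pi(v,i)$ is of the form $S$ or $\Omega S$ with $S$ simple. Both have simple socle. Hence
\begin{equation}\label{two}
\mbox{$v$ is unmarked whenever $s_v(i)\geq2$ for all $i$.}
\end{equation}
Suppose that $v$ is unmarked. Then the almost split sequence from $\pi(v,i-1)$ to $\pi(v,i+1)$ has no projective summand in its middle term, by (S1). Its last term is not simple, so it stays exact under $\Hom_A(S,-)$ for every simple module $S$. Thus
\begin{equation}\label{mesh}
s_v(i-1)+s_v(i+1)=\sum_{w\sim v}s_w(i)\qquad\mbox{for unmarked }v.
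\end{equation}
Some vertex is marked. Otherwise, by (\ref{mesh}), the mean values of the periodic functions $s_v$ would form a non-zero vector in the kernel of the Cartan matrix of $\Delta$, which is non-singular.

\smallskip
{\it Claim 1. Let $v_1,\dots,v_r$ be a path in $\Delta$ such that $v_1$ is an end vertex and $v_2,\dots,v_{r-1}$ have valency two. If $v_1$ is unmarked, then all $v_j$ are unmarked, and $s_{v_{j+1}}(i)>s_{v_j}(i\pm1)$ for $j<r$. In particular, $s_{v_j}\geq j$.}

Put $s_{v_0}=0$. By induction on $j$ and (\ref{mesh}),
$$s_{v_{j+1}}(i)-s_{v_j}(i\pm1)=s_{v_j}(i\mp1)-s_{v_{j-1}}(i)>0,$$
and then $v_{j+1}$ is unmarked by (\ref{two}). This proves the claim. As some vertex is marked, assertion (1) follows.

\smallskip
{\it Claim 2. If two arms have unmarked tips, then the third arm has length at least $3$.}

Let $x$ and $y$ be the neighbours of $b$ on these two arms, and let $z$ be its third neighbour. By Claim 1, the two arms and $b$ are unmarked, and (\ref{mesh}) at $b$ gives
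$$s_z(i)=\big(s_b(i-1)-s_x(i)\big)+\big(s_b(i+1)-s_y(i)\big)\geq2.$$
So $z$ is unmarked. Since some vertex is marked, the third arm cannot have length $1$. Suppose that it has length $2$, with tip $w$. Then one of the other arms has length $1$, say the arm containing $y$. By (\ref{mesh}) at $y$ and $z$,
$$s_y(i-1)+s_y(i+1)=s_b(i),\qquad s_z(i-1)+s_z(i+1)=s_b(i)+s_w(i).$$
Substituting the formula for $s_z$, we obtain
$$s_w(i)=\big(s_b(i-2)-s_x(i-1)\big)+\big(s_b(i+2)-s_x(i+1)\big)\geq2.$$
Then no vertex is marked, a contradiction. This proves the claim, and with it assertion (2).

\smallskip
Finally, let $p\geq3$, and suppose that the tip of the longest arm is unmarked. Then $s_b\geq4$ by Claim 1. The arm of length $1$ consists of a neighbour $y$ of $b$, and $y$ is marked by Claim 2, since $q\leq2$. So some $\pi(y,i)$ is a simple module $S$ or the radical of an indecomposable projective module $R$. In the first case, $\pi(b,i-1)$ is a summand of the middle term $E$ of the almost split sequence $0\ra\tau S\ra E\ra S\ra0$, and $\soc E=\soc\,\tau S$ because the sequence does not split. In the second case, $\pi(b,i+1)$ embeds in $R/\soc R$, by (S1). In both cases $s_b$ takes a value at most $3$, by (S3). This contradiction proves assertion (3).
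\end{proof}

We can now recover \cite[Lemma 5.6]{HX2}.

\begin{Lem}\label{shift}
Let $(M,N)$ define a stable equivalence of Morita type between non-zero representation-finite self-injective algebras $A$ and $B$ without semisimple direct summands. Then there are simple modules ${}_AS$ and ${}_BT$ and an integer $t\geq1$ such that $\Omega^t(M\otimes_BT)\simeq S$ in $\stmod{A}$.
\end{Lem}

\begin{proof}
The functor $M\otimes_B-$ is exact and preserves projective modules, so it induces a triangle equivalence $\Psi:\stmod{B}\ra\stmod{A}$. Thus $\Psi$ commutes with $\Omega$ and gives an isomorphism of the stable Auslander--Reiten quivers as translation quivers. Choose a covering $\pi$ for $B$ as above. Its composite with $\Psi$ is a covering for $A$. By Lemma \ref{marked}, some vertex of $\Delta$ is marked for both algebras. So $\Psi(T)\simeq\tau^r\Omega^jS'\simeq\Omega^{2r+j}(\nu^rS')$ for some simple modules $T$ and $S'$ and some integers $r$ and $j$. Put $S=\nu^rS'$. Since $\Omega$ permutes the finitely many indecomposable non-projective $A$-modules, we have $\Omega^t\Psi(T)\simeq S$ for some $t\geq1$.
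\end{proof}

\subsection{The self-injective case}

\begin{Prop}\label{self}
Let $(M,N)$ define a stable equivalence of Morita type between representation-finite self-injective algebras $A$ and $B$ without semisimple direct summands. Then $M$ has a lift $\cpx{X}$ in which $X^{-1}\ra M$ is surjective.
\end{Prop}

\begin{proof}
We use induction on the number of simple $A$-modules. If $A=0$, then $B=0$ and there is nothing to prove. Otherwise take $S$, $T$ and $t$ as in Lemma \ref{shift}. Put $M'=\Omega^tM$ and $N'=\Omega^{-t}N$, formed over the self-injective algebras $A\otimes_kB\opp$ and $B\otimes_kA\opp$. As $t\geq1$, these bimodules have no non-zero projective summands.

The exact sequences defining $M'$ and $N'$ split on each side. Hence $M'$ and $N'$ are projective on each side, and the sequences stay exact after tensoring. In the respective stable categories we get
$$M'\otimes_BN'\simeq\Omega^t\Omega^{-t}(M\otimes_BN)\simeq A,\qquad N'\otimes_AM'\simeq B,\qquad M'\otimes_BT\simeq\Omega^t(M\otimes_BT)\simeq S.$$
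So $(M',N')$ is a reduced pair. Write $M'\otimes_BN'\simeq A\oplus P'$, and let $e$ and $f$ be associated to this pair. By Lemma \ref{lin}, we have isomorphisms of modules $M'\otimes_BT\simeq S$ and $N'\otimes_AS\simeq T$. Therefore $S\oplus(P'\otimes_AS)\simeq S$. Thus $P'\otimes_AS=0$, which means $eS=0$ by Lemma \ref{res}(1).

It follows that $eAe$ has fewer simple modules than $A$. By Lemmas \ref{corner} and \ref{res}, the induction hypothesis applies to $(eM'f,fN'e)$. So $eM'f$ has a lift, and $M'$ has a lift $\cpx{Z}$ by Proposition \ref{glue}. Splice $\cpx{Z}$ with the exact sequence $0\ra M'\ra R_{t-1}\ra\cdots\ra R_0\ra M\ra0$ defining $M'$. This gives a complex
$$\cpx{X}:\qquad\cdots\lra Z^{-2}\lra Z^{-1}\lra R_{t-1}\lra\cdots\lra R_0\lra M\lra0,$$
which is quasi-isomorphic to $\cpx{Z}[t]$. It is the required lift.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Phi\simeq N\otimes_A-$ for a reduced pair $(M,N)$, and let $e$ and $f$ be associated to it. By Lemmas \ref{corner} and \ref{res}, the algebras $eAe$ and $fBf$ are self-injective without semisimple direct summands, and one of them is representation-finite. So is the other, because they are stably equivalent. Proposition \ref{self} gives a lift $\cpx{Y}$ of $eMf$ with $Y^{-1}\ra Y^0$ surjective. Extend it to a lift $\cpx{X}$ of $M$ as in Proposition \ref{glue}, and consider the standard derived equivalence
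$$F=\dcpx{X}\otimes_A-:\Db{A}\lra\Db{B}.$$

We first check that $F$ is almost $\nu$-stable. The complexes $\cpx{T}$ and $\cpx{\bar T}$ are the radical parts of ${}_A\cpx{X}$ and ${}_B\dcpx{X}$. So $T^i=0=\bar T^{-i}$ for $i>0$, and (\ref{terms}) gives
$$\add\Big(\bigoplus_{i<0}T^i\Big)\subseteq\add(Ae),\qquad\add\Big(\bigoplus_{i>0}\bar T^i\Big)\subseteq\add(Bf).$$
Since $e$ and $f$ are $\nu$-stable, it suffices to show that both inclusions are equalities. As a complex of left modules, $\cpx{Y}$ is a tilting complex. Hence every indecomposable projective $eAe$-module occurs in its radical part. This radical part is zero in degree zero, because $Y^{-1}\ra Y^0$ splits. By (I1), the direct summand $\cpx{X}f$ of ${}_A\cpx{X}$ is isomorphic to $Ae\otimes_{eAe}\cpx{Y}$, and the first equality follows. The second follows in the same way from $\dcpx{X}e\simeq Bf\otimes_{fBf}\dcpx{Y}$. Here the injective map $(Y^0)^*\ra(Y^{-1})^*$ of projective $fBf$-modules splits because $fBf$ is self-injective.

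It remains to compute $\bar F$. For an $A$-module $U$, the complex $F(U)$ is
$$0\lra M^*\otimes_AU\lra(X^{-1})^*\otimes_AU\lra(X^{-2})^*\otimes_AU\lra\cdots,$$
functorially in $U$. Its terms in positive degrees are projective, by (\ref{terms}). So every contractible summand has projective terms, and passing to the radical part does not change the degree zero term in $\stmod{B}$. By Lemma \ref{adj}, we conclude that $\bar F\simeq M^*\otimes_A-\simeq N\otimes_A-\simeq\Phi$. \hfill$\square$

\end{document}
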